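\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{defn}[thm]{Definition}

\newcommand{\FF}{{\mathbb{F}}}
\newcommand{\ZZ}{{\mathbb{Z}}}
\newcommand{\RR}{{\mathbb{R}}}
\newcommand{\iso}{\cong}

\begin{document}

\title{Bockstein Closed Extensions and $2$-Groups with the Maximal
Number of Generators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G$ be a finite $2$-group of rank $n$ whose mod $2$ cohomology is
a finite module over the subring generated by the classes of degree
two. We prove that $G$ is generated by $n$ elements, and that it needs
$n$ generators if and only if $H^*(G,\FF_2)$ is a polynomial ring on
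classes of degree two over a complete intersection of quadrics. The
quadrics then come from a Bockstein closed central extension which is
a quotient of $G$.

The same method applies to torsion-free compact $2$-adic Lie groups.
We show that such a group needs as many generators as its dimension if
and only if its quotient by the second Frattini subgroup is a
Bockstein closed $2$-power exact extension, and that this happens
exactly when its cohomology is a quadratic algebra. As an application,
a closed flat $n$-manifold has first mod $2$ Betti number $n$ if and
only if it is a real Bott manifold.
\end{abstract}

\section{Introduction}
\label{sect:intro}

The cohomology of a $p$-group can rarely be read off from simple
invariants of the group. For odd $p$ the powerful groups provide a
large family of exceptions. Lazard \cite{Laz} showed that a
torsion-free powerful $p$-adic Lie group has exterior cohomology, and
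Browder--Pakianathan \cite{BP} and Weigel \cite{We} found the finite
counterparts of this result. Moreover, these groups can often be
recognized by counting generators. A torsion-free $p$-adic analytic
pro-$p$ group $G$ with $p$ odd satisfies $d(G)\leq \dim G$, where
$d(G)$ is the minimal number of generators \cite{Laf, Kl}. Klopsch and
Snopce \cite{KS} conjectured that equality forces $G$ to be powerful,
and this was confirmed for $p\geq 5$ in \cite{GZ}.

For $p=2$ that statement fails, as the pro-$2$ completion of the Klein
bottle group shows, and Klopsch and Snopce point out that it is unclear
what should replace it. On the other hand, Pakianathan and Yal\c c\i n
\cite{PY1, PY2} studied a class of $2$-groups which are not powerful in
general but still have very simple cohomology. These are the central
extensions $0\to V\to G\to W\to 0$ of elementary abelian $2$-groups
whose extension class $q=(q_1,\dots,q_m)$ is a regular sequence
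generating a Bockstein closed ideal.

In this paper we show that these extensions are the correct
replacement, for finite groups as well as for $2$-adic Lie groups.
Write $H^*(G)$ for mod $2$ cohomology and $\Phi=\Phi(G)$ for the
Frattini subgroup. Every finitely generated pro-$2$ group has a
canonical quotient
$$E(G):\quad 0\to \Phi/\Phi(\Phi)\to G/\Phi(\Phi)\to G/\Phi\to 0 .$$
This is an extension of elementary abelian groups, but usually it is
not even central. We call a finite $2$-group {\bf quadratically
finite} if $H^*(G)$ is a finitely generated module over the subalgebra
generated by $H^2(G)$. The {\bf rank} of a finite $2$-group is the
largest rank of an elementary abelian subgroup. Our first theorem puts
no restriction on the nilpotency class or on the involutions of $G$:

\begin{thm}
\label{thm:finite}
Let $G$ be a quadratically finite $2$-group of rank $n$. Then
$d(G)\leq n$, and the following are equivalent: \\
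(i) $d(G)=n$. \\
(ii) $E(G)$ is central and Bockstein closed, and the components of its
extension class form a regular sequence. \\
(iii) There is a regular sequence $q_1,\dots,q_m$ of quadratic forms
such that
$$H^*(G)\iso \FF_2[x_1,\dots,x_n]/(q_1,\dots,q_m)\otimes
\FF_2[s_1,\dots,s_m],$$
where $\deg x_i=1$ and $\deg s_i=2$. \\
In this case the $q_i$ can be taken to be the components of the class
of $E(G)$.
\end{thm}

A ring as in (iii) is finite over its degree two classes, so the
theorem characterizes all $2$-groups with cohomology of this form. The
step from (ii) to (iii) is of the kind found in Minh--Symonds \cite{MS}
and in \cite{PY2}. The new content is the inequality, and the fact that
the numerical condition (i) forces the structure in (ii). For Lie
groups the hypothesis on $H^2$ is not needed:

\begin{thm}
\label{thm:lie}
Let $G$ be a torsion-free $2$-adic analytic pro-$2$ group of dimension
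$n$. Then the following are equivalent: \\
(i) $d(G)\geq n$. \\
(ii) $E(G)$ is a central, Bockstein closed, $2$-power exact
extension. \\
(iii) $H^*(G)\iso \FF_2[x_1,\dots,x_n]/(q_1,\dots,q_n)$, where
$\deg x_i=1$ and $q_1,\dots,q_n$ is a regular sequence of quadratic
forms. \\
(iv) $H^*(G)$ is a quadratic algebra, i.e., it is generated in degree
one with relations in degree two. \\
In this case $d(G)=n$ and $\Phi(G)$ is uniform.
\end{thm}

The statement includes the inequality $d(G)\leq\dim G$ asked about in
\cite{Kl}, but our concern is with the groups for which it is an
equality. For odd $p$, the analytic groups with quadratic cohomology
are the uniform ones, by Quadrelli, Snopce and Vannacci \cite{QSV}. At
the prime $2$ the extensions of \cite{PY1} appear instead.

Theorem~\ref{thm:lie} gives a mod $2$ version of the rigidity statement
in Bochner's theorem. Recall that a real Bott manifold is the top of a
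tower of projective line bundles, each one associated to a sum of two
real line bundles. These manifolds are flat \cite{KM}.

\begin{thm}
\label{thm:flat}
Let $X$ be a closed aspherical $n$-manifold with virtually polycyclic
fundamental group, and suppose that $\dim H^1(X,\FF_2)\geq n$. Then
$H^*(X,\FF_2)$ is a complete intersection of $n$ quadrics in $n$
variables of degree one. If $X$ is flat, then it is affinely
diffeomorphic to a real Bott manifold.
\end{thm}

In particular, the orbit space of any free action of $(\ZZ/2)^n$ on a
closed flat $n$-manifold is homotopy equivalent to a real Bott
manifold. For tori, $n$ is the largest possible rank of such an action
by a theorem of Yal\c c\i n \cite{Ya}.

The proofs combine three arguments. In Section~\ref{sect:prelim} we
use Thompson's replacement argument \cite{Th} to pass from a group for
which $E(G)$ is not central to a smaller group with at least as many
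generators. In Section~\ref{sect:bounds} we bound the cohomology of
$\Phi(G)$ from both sides. The upper bound is a B\'ezout estimate. The
lower bound is VandeBogert's recent solution of Carlsson's conjecture
for $p=2$ \cite{VdB}, and we show that equality in it forces $E(G)$ to
be central. Since the two bounds meet, centrality can be carried back
up from the smaller group to $G$.

We carry this out for finite groups in Section~\ref{sect:finite} and
for Lie groups in Section~\ref{sect:lie}, where a limit argument is
also required. Manifolds are treated in Section~\ref{sect:manifolds}.
Our upper bound covers only the groups that arise in the induction. We
are not able to bound the total Betti number of an arbitrary
torsion-free $2$-adic Lie group by $2^n$, and we state this as a
question at the end of the paper.

\section{Preliminaries and Definitions}
\label{sect:prelim}

Throughout this section $G$ is a finitely generated pro-$2$ group,
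possibly finite. Subgroups are closed and cohomology is continuous. We
write $N^2$ and $N^4$ for the subgroups generated by the squares and
the fourth powers of elements of $N$, so that $\Phi(N)=N^2$. We let $k$
denote the algebraic closure of $\FF_2$. The dimension of a graded
vector space means its total dimension.

\begin{defn}
We say that $G$ is {\bf $\Phi$-central} if $E(G)$ is a central
extension, i.e., if $[\Phi,G]\leq \Phi^2$.
\end{defn}

Let $G$ be $\Phi$-central, and put $W=G/\Phi$ and $V=\Phi/\Phi^2$.
Squaring induces a quadratic map $Q:W\to V$. Its components are the
components $q_1,\dots,q_m\in H^2(W)$ of the class of $E(G)$, and they
are linearly independent because the values of $Q$ span $V$. As in
\cite{PY1}, the extension is {\bf Bockstein closed} if the ideal
$(q_1,\dots,q_m)$ is closed under $Sq^1$. It is {\bf effective} if
$Q(w)\neq 0$ for all $w\neq 0$, and {\bf $2$-power exact} if in
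addition $\dim W=\dim V$. We need three known facts about these
notions.

\begin{pro}
\label{pro:known}
(a) If $E(G)$ is Bockstein closed, then the set of common zeros of the
$q_i$ in $W\otimes k$ is a union of subspaces $U\otimes k$ with
$U\leq W$. \\
(b) If $E(G)$ lifts to an extension of $W$ by a $\ZZ/4$-free
$\ZZ/4[W]$-module $M$ with $M/2M=V$, then it is Bockstein closed. \\
(c) If $E(G)$ is Bockstein closed and effective, then
$\dim W\leq\dim V$. In the case of equality the $q_i$ form a regular
sequence.
\end{pro}

Part (a) is Serre's theorem on ideals closed under the Steenrod algebra
\cite{Se, Qu}. Parts (b) and (c) are Theorem 1.2 and Proposition 7.8 of
\cite{PY1}.

Define $G_1=G$ and $G_{i+1}=[G_i,G]G_i^2$. Then $G_2=\Phi$ and
$[G_i,G_j]\leq G_{i+j}$. Note that a normal subgroup $N$ with
$G_j=NG_{j+1}$ must be equal to $G_j$. Recall that a pro-$2$ group $N$
is {\bf powerful} if $[N,N]\leq N^4$.

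\begin{lem}
\label{lem:series}
Let $G$ be $\Phi$-central. For every $i\geq 2$ we have
$G_{i+1}=G_i^2$, and squaring induces a surjective homomorphism
$G_i/G_{i+1}\to G_{i+1}/G_{i+2}$. Moreover, $\Phi$ is powerful and
$\Phi$-central, and $\Phi/\Phi(\Phi(\Phi))=G_2/G_4$ is abelian.
\end{lem}

\begin{proof}
The equality $G_3=G_2^2$ is the hypothesis. Suppose that
$G_{i+1}=G_i^2$ for some $i\geq 2$. For $v\in G_i$ and $g\in G$ we have
$$[v^2,g]=[v,g]^v[v,g]\equiv [v,g]^2 \pmod{G_{2i+1}},$$
and $2i+1\geq i+3$. Hence $G_{i+2}=G_{i+1}^2G_{i+3}$, which gives
$G_{i+2}=G_{i+1}^2$. Squaring induces a homomorphism since
$[G_i,G_i]\leq G_{i+2}$, and it is onto by what we have just shown.

Composing two of these maps gives $G_4=\Phi^4G_5$, so $G_4=\Phi^4$.
The remaining claims follow from $[G_2,G_2]\leq G_4=G_3^2$.
\end{proof}

The next lemma is Thompson's replacement argument \cite{Th}. It has
been used in this way in the study of $d$-maximal groups, see
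\cite{Laf, Mi, GK}.

\begin{lem}
\label{lem:replace}
If $G$ is not $\Phi$-central, then there is a subgroup $H$ with
$\Phi(G)\leq H<G$ and $d(H)\geq d(G)$.
\end{lem}

\begin{proof}
Choose a normal subgroup $M$ of $G$ which contains $\Phi^2$ and has
index $2$ in $G_3$. Replacing $G$ by $G/M$, we may assume that $\Phi$
is elementary abelian and that $Z=[\Phi,G]$ has order $2$. The
commutator is then a nonzero bilinear map $G/\Phi\times\Phi\to Z$. Put
$H=C_G(\Phi)$ and $Z_0=\Phi\cap Z(G)$. Comparing the two kernels of the
bilinear map gives $|G:H|=|\Phi:Z_0|>1$.

For $h\in H$ and $g\in G$ we have $[h^2,g]=[h,g]^h[h,g]=[h,g]^2=1$.
Thus $\Phi(H)\leq Z_0$, and
$$|H:\Phi(H)|\geq |H:\Phi|\,|\Phi:Z_0|=|G:\Phi|. \qedhere$$
\end{proof}

\section{Bounds for the Cohomology of the Frattini Subgroup}
\label{sect:bounds}

We start by recalling the Koszul objects attached to cohomology
classes (see \cite{BC}). A class $a\in H^i(G,k)$ with $i>0$ is a
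morphism $k[-i]\to k$ in the derived category of discrete $kG$-modules.
Let $L(a)$ be its cone, and put
$$L(a_1,\dots,a_r)=L(a_1)\otimes\cdots\otimes L(a_r).$$
For $r=0$ this means $k$. Each factor is an extension of a shift of $k$
by $k$. The resulting filtration of the tensor product gives a spectral
sequence which converges to $H^*(G,L(a_1,\dots,a_r))$, and whose
$E_1$-term is the Koszul complex of $a_1,\dots,a_r$ on $H^*(G,k)$. So
\begin{equation}
\label{eqn:koszul}
\dim H^*(G,L(a_1,\dots,a_r))\leq
\dim H_*(a_1,\dots,a_r\,;H^*(G,k)),
\end{equation}
where the right hand side denotes Koszul homology. Our upper bound is
the following.

\begin{lem}
\label{lem:upper}
Let $H$ be a finitely generated pro-$2$ group with
$H^*(H,k)\iso R/(f_1,\dots,f_a)$. Here $R$ is a polynomial ring on $m$
generators of degree two and finitely many of degree one, and the $f_i$
form a regular sequence of elements of degree two. Suppose that
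$c_1,\dots,c_b\in H^2(H,k)$ generate an ideal of finite codimension.
Then for every subgroup $K$ with $\Phi(H)\leq K\leq H$,
$$\dim H^*(K,L(c_1,\dots,c_b))\leq 2^{a+b-m}.$$
\end{lem}

\begin{proof}
Let $x_1,\dots,x_j$ be a basis of $H^1(H/K)$. The module $k[H/K]$ is
the tensor product of the modules $k[H/\ker x_i]\iso L(x_i)$. By
Shapiro's lemma, $H^*(K,L(c))\iso H^*(H,L(x,c))$. So by
(\ref{eqn:koszul}) it is enough to bound the Koszul homology of $(x,c)$
on $R/(f)$. As $f$ and $x$ are both regular sequences in $R$, this is
the Koszul homology of $(f,c)$ on $R'=R/(x)$.

Let $e$ be the number of degree one generators of the polynomial ring
$R'$. The $a+b$ elements $f_i$, $c_i$ have degree two and generate an
ideal of finite codimension in $R'$. Since $k$ is infinite, after an
invertible linear substitution the first $e+m$ of them form a system of
parameters. This is a regular sequence, and the quotient by it has
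Poincar\'e series $(1+t)^e$. The Koszul complex of the remaining
elements on that quotient has dimension $2^e\cdot 2^{a+b-e-m}$.
\end{proof}

We now turn to the lower bound. The inequality in the next proposition
is due to VandeBogert \cite{VdB}, and so is the idea of obtaining it
from the Tate cohomology of a tensor square. We give a proof because we
need to follow the case of equality.

\begin{pro}
\label{pro:lower}
Let $W$ be an elementary abelian $2$-group of rank $d$, and let $F$ be
a bounded complex of finite dimensional $kW$-modules with
$0<\dim H^*(W,F)<\infty$. Then $\dim H^*(F)\geq 2^d$.

Suppose that equality holds, and that every nonzero class in $H^1(W,k)$
acts nontrivially on $H^*(W,F)$. Then $W$ acts trivially on $H^*(F)$.
\end{pro}

\begin{proof}
Let $C$ be a group of order $2$. Write $S=H^*(W,k)=k[x_1,\dots,x_d]$
with $x_i\in H^1(W)$, and $H^*(W\times C,k)=S[t]$. Put $R=S[t^{\pm1}]$.
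For any bounded complex $F$ of finite dimensional $kW$-modules, let $W$
act diagonally on $F\otimes F$, let $C$ interchange the factors, and
define
$$T(F)=H^*(W\times C,F\otimes F)[t^{-1}].$$
We regard this as an ungraded $R$-module, so that $T(F[i])=T(F)$. The
tensor square preserves quasi-isomorphisms, hence $T$ is a functor on
the bounded derived category.

If $0\to F'\to F\to F''\to 0$ is exact, then $F\otimes F$ has a
filtration whose quotients are $F'\otimes F'$, a complex induced from
$W$, and $F''\otimes F''$. The class $t$ annihilates the cohomology of
an induced complex. It follows that $T(F')\to T(F)\to T(F'')$ is exact,
and that $T$ preserves direct sums. In particular $T$ is additive.

A class $\alpha\in H^i(W,F)$ is a morphism $k[-i]\to F$, so it induces
an $R$-linear map $T(\alpha):R\to T(F)$. Put $P(\alpha)=T(\alpha)(1)$.
Then $P$ is additive and natural in $F$, and
$P(s\alpha)=P(s)P(\alpha)$ for $s\in S$. For $F=k$ the ring
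homomorphism $P:S\to R$ is Steenrod's construction. It squares scalars,
and $P(x_i)=x_i^2+tx_i$. Hence $R$ is flat over $S$ via $P$, and we
have a natural map
$$\Theta_F: R\otimes_{S,P}H^*(W,F)\to T(F).$$
Both sides take distinguished triangles to exact sequences, and
$\Theta_F$ is an isomorphism when $F$ is a shift of $k$. Every $F$ is
built from shifts of $k$ by finitely many extensions. By the five
lemma, $\Theta_F$ is always an isomorphism.

Now let $h=\dim H^*(W,F)$ be finite. The $S$-module $H^*(W,F)$ has $h$
composition factors, all equal to $S/(x_1,\dots,x_d)$. Since
$R/(x_i^2+tx_i)_i$ is free of rank $2^d$ over $k[t^{\pm1}]$, the module
$T(F)$ is free of rank $2^dh$ over $k[t^{\pm1}]$. By the Gysin sequence,
the quotient of $H^*(W\times C,F\otimes F)$ by $t$ embeds in
$H^*(W,F\otimes F)$. So the rank of $T(F)$ is at most
$\dim H^*(W,F\otimes F)$. Filtering the first factor, first by
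truncations and then by composition series, we get
\begin{equation}
\label{eqn:chain}
2^dh\leq \dim H^*(W,F\otimes F)\leq
\sum_j\dim H^*(W,H^j(F)\otimes F)\leq h\dim H^*(F).
\end{equation}
This proves the inequality.

Suppose that $W$ acts nontrivially on some $H^j(F)$. Then $H^j(F)$ has
a two dimensional subquotient $M$ which is a nonsplit extension of $k$
by $k$. Let $x\in H^1(W,k)$ be its class. By hypothesis $x$ acts
nontrivially on $H^*(W,F)$, so the long exact sequence gives
$\dim H^*(W,M\otimes F)<2h$. The last inequality in (\ref{eqn:chain})
is then strict, and $\dim H^*(F)>2^d$.
\end{proof}

In terms of groups, this gives the following criterion for centrality.

\begin{cor}
\label{cor:lower}
Let $G$ be a finitely generated pro-$2$ group, and let
$L=L(c_1,\dots,c_b)$ with $c_i\in H^2(G,k)$ and $b\geq 0$. Suppose that
$$\dim H^*(G,L)<\infty \quad\text{and}\quad
\dim H^*(\Phi(G),L)\leq 2^n,$$
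where $n\leq d(G)$. Then $d(G)=n$ and $G$ is $\Phi$-central.
\end{cor}

\begin{proof}
The cone of the natural map $k\to L$ has cohomology only in positive
degrees. So $H^i(K,k)\to H^i(K,L)$ is injective for $i\leq 1$ and for
every subgroup $K$.

Put $W=G/\Phi$, and let $F$ be the complex of derived $\Phi$-invariants
of $L$. Its cohomology $H^*(\Phi,L)$ is finite dimensional, so $F$ can
be represented by a bounded complex of finite dimensional $kW$-modules.
We have $H^*(W,F)=H^*(G,L)$. This contains the class $1$, and
$x\cdot 1\neq0$ for every nonzero $x\in H^1(W,k)=H^1(G,k)$.
Proposition~\ref{pro:lower} now shows that $d(G)=n$, and that $W$ acts
trivially on $H^1(\Phi,L)$. Therefore it acts trivially on
$H^1(\Phi,k)$, and hence on $\Phi/\Phi^2$.
\end{proof}

\section{Finite $2$-Groups}
\label{sect:finite}

Throughout this section $G$ is a finite $2$-group. The cohomology of a
subgroup is a finitely generated $H^*(G)$-module \cite{Ev}, so every
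subgroup of a quadratically finite group is quadratically finite. We
say that $H^*(G)$ is {\bf standard} if it has the form given in
Theorem~\ref{thm:finite}(iii) for some $n$ and $m$. A standard ring
satisfies the hypothesis of Lemma~\ref{lem:upper} with $a=m$.

\begin{lem}
\label{lem:squares}
Let $Z\leq\Phi(G)$ be a central elementary abelian subgroup. Then every
class in $H^2(G)$ restricts on $Z$ to the square of a linear form. If
$G$ is quadratically finite, then every such square is a restriction.
\end{lem}

\begin{proof}
Let $z_1,\dots,z_j$ be a basis of $H^1(Z)$, and consider the
Lyndon--Hochschild--Serre spectral sequence of $Z\to G\to G/Z$. The
classes $\kappa_i=d_2(z_i)$ are linearly independent because
$Z\leq\Phi(G)$. Since $d_2(z_iz_l)=\kappa_iz_l+\kappa_lz_i$, the kernel
of $d_2$ on $H^2(Z)$ is spanned by the $z_i^2$. This proves the first
claim. If $G$ is quadratically finite, then $H^*(Z)$ is finite over the
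subalgebra generated by the image of $H^2(G)$. So this image must have
dimension $j$.
\end{proof}

The next calculation follows the method of \cite{BP, We, MS}.

\begin{pro}
\label{pro:tower}
Let $G$ be $\Phi$-central and quadratically finite, and let
$q_1,\dots,q_m$ be the components of the class of $E(G)$. Then: \\
(a) $E(G)$ is Bockstein closed. \\
(b) If the $q_i$ form a regular sequence, then
$$H^*(G)\iso H^*(G/\Phi)/(q_1,\dots,q_m)\otimes\FF_2[s_1,\dots,s_m],
\qquad \deg s_i=2.$$
(c) $H^*(\Phi(G))$ is standard.
\end{pro}

\begin{proof}
We prove (a) and (b) by induction on the largest $c$ with $G_c\neq1$.
There is nothing to prove if $G$ is elementary abelian, so let
$c\geq2$. Put $Z=G_c$ and $\bar G=G/Z$, and use the notation of the
previous proof. By Lemma~\ref{lem:squares} the $z_i^2$ are permanent
cycles. If $\kappa_1,\dots,\kappa_j$ is a regular sequence in
$H^*(\bar G)$, then
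$E_3=H^*(\bar G)/(\kappa)\otimes\FF_2[z_1^2,\dots,z_j^2]$. The spectral
sequence then collapses, and
\begin{equation}
\label{eqn:step}
H^*(G)\iso H^*(\bar G)/(\kappa_1,\dots,\kappa_j)\otimes
\FF_2[s_1,\dots,s_j].
\end{equation}

If $c=2$, then the $\kappa_i$ are the $q_i$. The vanishing of
$d_3(z_i^2)=Sq^1q_i$ modulo $(q_1,\dots,q_m)$ gives (a), and
(\ref{eqn:step}) gives (b).

Now let $c\geq 3$, so that $E(G)=E(\bar G)$. The group $A=G_{c-1}/Z$ is
a central elementary abelian subgroup of $\bar G$, and it lies in
$\Phi(\bar G)$. By Lemma~\ref{lem:series}, squaring induces a
surjective homomorphism $A\to Z$. Hence the $\kappa_i$ restrict on $A$
to squares of linearly independent linear forms. A sequence which
restricts to a regular sequence on a central elementary abelian
subgroup is itself regular \cite{BH}. So (\ref{eqn:step}) holds. It
shows that $H^*(\bar G)$ is finite dimensional modulo the ideal
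generated by $H^2(\bar G)$, that is, $\bar G$ is quadratically finite.
Part (a) follows by induction.

In the situation of (b), induction gives
$H^*(\bar G)\iso B\otimes\FF_2[\bar s_1,\dots,\bar s_m]$, where
$B=H^*(G/\Phi)/(q)$. The elements of $B$ of positive degree restrict to
zero on $A$. So the $\kappa_i$ are linearly independent modulo the
degree two part of $B$, and we may take $\bar s_i=\kappa_i$ for
$i\leq j$. Now (b) follows from (\ref{eqn:step}).

Finally, $\Phi$ is quadratically finite, and by Lemma~\ref{lem:series}
it is $\Phi$-central and the group in the middle of $E(\Phi)$ is
abelian. In a suitable basis, the components of the class of $E(\Phi)$
are therefore squares of distinct variables. Applying (b) to $\Phi$
gives (c).
\end{proof}

We can now prove the main result of this section.

\begin{thm}
\label{thm:main}
Suppose that $c_1,\dots,c_n\in H^2(G,k)$ generate an ideal of finite
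codimension in $H^*(G,k)$, and that $d(G)\geq n$. Then $d(G)=n$, the
group $G$ is $\Phi$-central, and the components of the class of $E(G)$
form a regular sequence.
\end{thm}

\begin{proof}
The hypothesis on the $c_i$ implies that $G$ is quadratically finite,
and it passes to subgroups. We argue by induction on $|G|$. In
particular, we may assume that $d(K)\leq n$ for all proper subgroups
$K$.

We first find a subgroup $H$ with $\Phi(H)\leq\Phi(G)\leq H$ whose
cohomology is standard. If $G$ is $\Phi$-central, we take $H=\Phi(G)$
and use Proposition~\ref{pro:tower}(c). Otherwise we take the subgroup
given by Lemma~\ref{lem:replace}. It is proper and has $d(H)\geq n$, so
the conclusion of the theorem holds for $H$. Then $H^*(H)$ is standard
by Proposition~\ref{pro:tower}(b).

Put $L=L(c_1,\dots,c_n)$. By (\ref{eqn:koszul}), $H^*(G,L)$ is finite
dimensional. Lemma~\ref{lem:upper}, applied to $H$ and $K=\Phi(G)$,
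gives $\dim H^*(\Phi(G),L)\leq 2^n$. So by Corollary~\ref{cor:lower},
$d(G)=n$ and $G$ is $\Phi$-central.

It remains to show that $q_1,\dots,q_m$ is regular. If it is not, then
its zero set has dimension greater than $n-m$. By
Propositions~\ref{pro:tower}(a) and~\ref{pro:known}(a), there is a
subspace $U\leq W$ with $Q(U)=0$ and $\dim U>n-m$. Since $q_1\neq0$,
the preimage $K$ of $U$ is a proper subgroup of $G$. But $K/\Phi^2$ is
elementary abelian of rank $\dim U+m>n$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finite}]
The Krull dimension of $H^*(G)$ is $n$, by Quillen's theorem \cite{Qu}.
By Noether normalization, there are classes $c_1,\dots,c_n\in H^2(G,k)$
which form a system of parameters. So Theorem~\ref{thm:main} shows that
$d(G)\leq n$. Together with Proposition~\ref{pro:tower}(a), it also
gives $(i)\Rightarrow(ii)$. If (ii) holds, then
Proposition~\ref{pro:tower}(b) describes $H^*(G)$ as a standard ring
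with $d(G)$ generators of degree one. The Krull dimension of this ring
is $d(G)$, so $d(G)=n$ and (iii) holds. The implication
$(iii)\Rightarrow(i)$ is clear.
\end{proof}

A $2$-group is {\bf $2$-central} if all of its involutions are central.
Following Weigel \cite{We}, such a group has the {\bf
$\Omega$-extension property} if it is isomorphic to
$\widetilde G/\Omega_1(\widetilde G)$ for a $2$-central group
$\widetilde G$.

\begin{cor}
Theorem~\ref{thm:finite} applies to every $2$-central group with the
$\Omega$-extension property.
\end{cor}

\begin{proof}
Put $\Omega=\Omega_1(G)$ and $Z=\Omega\cap\Phi(G)$. As $\Omega$ is the
only maximal elementary abelian subgroup, by \cite{Qu} it is enough to
show that the restrictions of the classes in $H^2(G)$ have no nonzero
common zero in $\Omega\otimes k$. The squares of the classes in
$H^1(G)$ cut out $Z\otimes k$. By Lemma~\ref{lem:squares}, the
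components of the class of $\widetilde G$ restrict on $Z$ to squares of
linear forms defined over $\FF_2$. These forms have no nonzero common
zero in $Z$, since no involution of $G$ lifts to an involution of
$\widetilde G$. So they have none in $Z\otimes k$.
\end{proof}

We close the section with some examples.

\begin{ex}
(a) A dihedral $2$-group of order at least $8$ has cohomology
$\FF_2[x,y]/(xy)\otimes\FF_2[s]$. So equality in
Theorem~\ref{thm:finite} occurs for groups of arbitrarily large class
with noncentral involutions.

(b) The central extension of $(\ZZ/2)^2$ with class $(x^2,xy)$ is
Bockstein closed, hence quadratically finite. It has two generators and
rank three, and its class is not a regular sequence.

(c) The group $Q_8$ has rank one and needs two generators. Thus the
hypothesis on $H^2(G)$ cannot be dropped.
\end{ex}

\section{Torsion-Free $2$-adic Lie Groups}
\label{sect:lie}

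In this section $G$ is a torsion-free $2$-adic analytic pro-$2$ group of
dimension $n$. Its cohomology is finite dimensional and satisfies
Poincar\'e duality in dimension $n$ \cite{Laz, Se}. A closed subgroup is
again analytic, and it has dimension $n$ if and only if it is open.

Recall that a finitely generated pro-$2$ group $N$ is {\bf uniform} if
it is powerful and torsion-free. We use the following properties of a
uniform group of dimension $n$ (see Chapters 3 and 4 of \cite{DDMS}).
We have $d(N)=n$, every closed subgroup is generated by $n$ elements,
and $N/N^4\iso(\ZZ/4)^n$. Squaring is a bijection $N\to N^2$, and $N^2$
is uniform. In addition, $H^*(N)$ is the exterior algebra on $H^1(N)$
\cite{Laz, SW}. Every compact $2$-adic Lie group has an open normal
uniform subgroup.

Let us call an open subgroup $H$ of $G$ {\bf large} if $d(H)\geq n$.

\begin{lem}
\label{lem:central}
If $G$ is $\Phi$-central, then $\Phi(G)$ is uniform. If $G$ is also
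large, then $d(G)=n$, and conditions (ii) and (iii) of
Theorem~\ref{thm:lie} hold.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:series}, $\Phi$ is uniform. So $\dim V=n$, and
$G/\Phi^4$ is an extension of $W$ by a free $\ZZ/4$-module which lifts
$E(G)$. By Proposition~\ref{pro:known}(b), $E(G)$ is Bockstein closed.

Suppose that $g\in G$ and $g^2\in\Phi^2$. Then $g^2=h^2$ for a unique
$h\in\Phi$. By uniqueness $h^g=h$, so $(gh^{-1})^2=1$ and $g=h$. Thus
$E(G)$ is effective.

If $G$ is large, then Proposition~\ref{pro:known}(c) shows that
$\dim W=n$ and that $q_1,\dots,q_n$ is regular. The spectral sequence of
$\Phi\to G\to W$ has $E_2=H^*(W)\otimes\Lambda(y_1,\dots,y_n)$ with
$d_2(y_i)=q_i$. So $E_3=H^*(W)/(q_1,\dots,q_n)$, which gives (iii).
\end{proof}

We also need an upper bound which serves to start the induction.

\begin{lem}
\label{lem:inuniform}
If $K$ is an open subgroup of a uniform group $N$ of dimension $n$,
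then $\dim H^*(K)\leq 2^n$.
\end{lem}

\begin{proof}
Let $N_0=N$ and $N_{i+1}=N_i^2$. Refine the chain of subgroups
$K\cap N_i$ to a chain in which each step $K'>K''$ has index two. For
such a step, the class $u\in H^1(K')$ with kernel $K''$ is the
restriction of a class in some $H^1(N_i)$. Hence $u^2=0$, and
multiplication by $u$ on $H^*(K')$ has rank $r\leq\frac12\dim H^*(K')$.
By the Gysin sequence,
$$\dim H^*(K'')=2\dim H^*(K')-2r\geq\dim H^*(K').$$
For large $i$ we have $K\cap N_i=N_i$, and $\dim H^*(N_i)=2^n$.
\end{proof}

\begin{lem}
\label{lem:ascent}
Let $H$ be a large subgroup of $G$, and assume one of the following: \\
(a) $H$ is contained in a uniform subgroup of $G$. \\
(b) There is a large $\Phi$-central subgroup $H'$ with
$\Phi(H)\leq H'\leq H$. \\
Then $H$ is $\Phi$-central.
\end{lem}

\begin{proof}
By Corollary~\ref{cor:lower} with $L=k$, it is enough to show that
$\dim H^*(\Phi(H))\leq 2^n$. In case (a) this is
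Lemma~\ref{lem:inuniform}. In case (b) we have
$\Phi(H')\leq\Phi(H)\leq H'$, and $H^*(H')$ is given by
Lemma~\ref{lem:central}. So Lemma~\ref{lem:upper} applies with $a=n$ and
$b=m=0$.
\end{proof}

Unlike in the finite case, repeated use of Lemma~\ref{lem:replace} need
not terminate. We deal with this by passing to the intersection of the
resulting chain.

\begin{thm}
\label{thm:large}
If $d(G)\geq n$, then $G$ is $\Phi$-central.
\end{thm}

\begin{proof}
We use induction on $n$, the case $n=0$ being trivial. Suppose that $G$
is large but not $\Phi$-central. By Lemma~\ref{lem:replace} it has a
proper large subgroup containing $\Phi(G)$. By
Lemma~\ref{lem:ascent}(b), this subgroup is not $\Phi$-central either.
Continuing in this way, we obtain an infinite chain
$$G=J_0>J_1>J_2>\cdots$$
of large subgroups, none of which is $\Phi$-central. The intersection
$K=\bigcap J_i$ has infinite index, so $m=\dim K<n$. Fix an open normal
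uniform subgroup $N$ of $G$.

We first make the following construction. Let $\mathcal K$ be a finite
set of open subgroups of $K$. Choose an open normal subgroup $M$ of $G$
such that $M\leq N$ and $M\cap K\leq\Phi(K')$ for all
$K'\in\mathcal K$. By compactness, $J_i\leq KM$ for some $i$. Put
$D=J_i\cap M$. Then $D$ is an open normal subgroup of $J_i$, and
$J_i=KD$. We claim that
\begin{equation}
\label{eqn:limit}
d(K'D)\geq d(K')+n-d(K)\qquad\text{for all } K'\in\mathcal K .
\end{equation}
To see this, consider the elementary abelian group $T=J_i/K\Phi(J_i)$,
whose rank is at least $n-d(K)$. The map $K'D\to T$ is trivial on $K'$
and maps $D$ onto $T$. Since $K'\cap D\leq\Phi(K')$, there is also a
surjection $K'D\to K'/\Phi(K')$ which is trivial on $D$. So $K'D$ maps
onto $K'/\Phi(K')\times T$, and (\ref{eqn:limit}) follows.

Apply the construction to a single uniform open subgroup $K'$ of
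$K\cap N$. Then $d(K')=m$. Also $d(K'D)\leq n$, because $K'D\leq N$. So
(\ref{eqn:limit}) gives $d(K)\geq m$, and by induction $K$ is
$\Phi$-central. Put $K_0=K$ and $K_{j+1}=\Phi(K_j)$. By
Lemma~\ref{lem:central}, $d(K)=m$ and $K_j$ is uniform for $j\geq1$.
Hence $d(K_j)=m$ for all $j$.

Choose $l$ with $K_l\leq N$, and apply the construction again, now with
$\mathcal K=\{K_0,\dots,K_l\}$. By (\ref{eqn:limit}), all of the groups
$H_j=K_jD$ are large. They satisfy
$$H_0=J_i,\qquad \Phi(H_j)\leq H_{j+1}\leq H_j,\qquad H_l\leq N.$$
By Lemma~\ref{lem:ascent}(a), $H_l$ is $\Phi$-central. By
Lemma~\ref{lem:ascent}(b), so are $H_{l-1},\dots,H_0$ in turn. But
$H_0=J_i$ is not $\Phi$-central, and this contradiction completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lie}]
By Theorem~\ref{thm:large} and Lemma~\ref{lem:central}, condition (i)
implies (ii), (iii) and the last statement. If (ii) holds, then
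$\Phi(G)$ is uniform, so $d(G)=\dim W=\dim V=n$. It is clear that
$(iii)\Rightarrow(iv)$.

Finally, assume (iv) and put $d=d(G)$. Then $H^*(G,k)$ is a finite
dimensional quotient of $k[x_1,\dots,x_d]$ by an ideal generated by
quadrics. This ideal contains a regular sequence of $d$ quadrics, so
$H^i(G)=0$ for $i>d$. Since $H^n(G)\neq0$, we get $d\geq n$.
\end{proof}

The groups described by Theorem~\ref{thm:lie} need be neither powerful
nor solvable.

\begin{ex}
For $r\geq3$, let $G$ consist of the matrices $I+2A$ in $GL_r(\ZZ_2)$
for which $A$ is strictly upper triangular modulo $2$. An involution in
$G$ would have the form $I-2e$, where $e$ is a nonzero idempotent that
is nilpotent modulo $2$. So $G$ is torsion-free, and it has dimension
$r^2$. Modulo $8$ it is a central extension of $\mathfrak u_r(\FF_2)$
by $\mathfrak{gl}_r(\FF_2)$ with quadratic map $A\mapsto A+A^2$. The
values of this map lie in $\mathfrak u_r(\FF_2)$, so $d(G)\geq r^2$ and
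Theorem~\ref{thm:lie} applies. The group $G$ is not powerful, because
fourth powers in $G$ are trivial modulo $8$, while the commutator of
$I+2E_{12}$ and $I+2E_{23}$ is not.
\end{ex}

\section{Aspherical Manifolds}
\label{sect:manifolds}

We begin by describing the fundamental groups of real Bott manifolds.
Let $(a_{ij})$ be a strictly triangular $n\times n$ matrix with entries
$0$ and $1$. Let $\Gamma(a)$ be the group of motions of $\RR^n$
generated by $\sigma_1,\dots,\sigma_n$, where the $i$-th coordinate of
$\sigma_j(t)$ is $(-1)^{a_{ij}}t_i+\delta_{ij}/2$. The real Bott
manifolds are exactly the quotients $\RR^n/\Gamma(a)$, see \cite{KM}.

The group $\Gamma(a)$ is an extension of $W=(\ZZ/2)^n$ by $\ZZ^n$. If
$u_1,\dots,u_n$ is the basis of $H^1(W)$ dual to the $\sigma_j$, then
$W$ acts on the $i$-th coordinate through the character
$\chi_i=\sum_ja_{ij}u_j$. Computing squares, one finds that the
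extension class reduces modulo $2$ to
$$\bigl(u_1(u_1+\chi_1),\dots,u_n(u_n+\chi_n)\bigr).$$
In particular, a real Bott manifold has first mod $2$ Betti number $n$.

\begin{proof}[Proof of Theorem~\ref{thm:flat}]
Let $\Gamma=\pi_1(X)$, and let $G$ be a Sylow pro-$2$ subgroup of its
profinite completion. Since $\Gamma$ is virtually polycyclic of Hirsch
length $n$, the group $G$ is $2$-adic analytic of dimension $n$. Such
groups $\Gamma$ are good in the sense of Serre \cite[I.2.6]{Se2}. So
$G$ has finite cohomological dimension and is torsion-free, and
$H^*(X,\FF_2)$ embeds in $H^*(G)$. Hence $d(G)\geq n$. By
Theorem~\ref{thm:lie}, the embedding is onto in degree one and $H^*(G)$
is generated in degree one. This proves the first claim.

Now suppose that $X$ is flat, and let $A$ be the translation lattice of
$\Gamma$. Let $\Gamma_2$ be the preimage of a Sylow $2$-subgroup of the
holonomy group $\Gamma/A$. We can identify $G$ with the pro-$2$
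completion of $\Gamma_2$, which is an extension of $\Gamma_2/A$ by
$A\otimes\ZZ_2$. Square roots in the uniform group $\Phi=\Phi(G)$ are
unique, and every element has a $2$-power in $A\otimes\ZZ_2$. So $\Phi$
centralizes an open subgroup of $A\otimes\ZZ_2$. Since the holonomy acts
faithfully, $\Phi\leq A\otimes\ZZ_2$. Thus the kernel $\Lambda$ of
$\Gamma_2\to W=G/\Phi$ is a sublattice of $A$, and $\Gamma_2/2\Lambda$
is the extension $E(G)$.

Next we show that $\Gamma=\Gamma_2$. Since $H^1(\Gamma)=H^1(G)$, the
map $\Gamma_2\to W$ extends to $\Gamma$. Let $\Gamma'$ be the kernel of
this extension. Then $\Lambda=\Gamma'\cap A$, and $O=\Gamma'/\Lambda$
has odd order. The $n$ linearly independent classes $q_i$ inflate to
zero in $H^2(\Gamma)=H^2(G)$. By the five term exact sequence,
$H^1(\Gamma')=H^1(\Lambda)^O$ has dimension at least $n$. So $O$ acts
trivially on $\Lambda/2\Lambda$. Having odd order, it acts trivially on
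$\Lambda$. Hence $\Gamma'\leq A$ and $O=1$.

We now have an extension $0\to\Lambda\to\Gamma\to W\to0$ in which $W$
acts trivially on $\Lambda/2\Lambda$. Each element of $W$ acts as $1-2e$
for an idempotent $e$, and these idempotents commute. So $\Lambda$ is a
direct sum of rank one lattices $\ZZ_{\chi_i}$, with $\chi_i\in H^1(W)$.
In the corresponding basis, $Sq^1q_i=\chi_iq_i$. By Lemma 5.8 of
\cite{PY1}, it follows that $q_i=u_i(u_i+\chi_i)$ for some
$u_i\in H^1(W)$.

As the $q_i$ form a regular sequence, every choice of one linear factor
from each of them is a basis of $H^1(W)$. In particular the $u_i$ form a
basis. Writing $\chi_i=\sum_ja_{ij}u_j$, we see that all principal minors
of $I+(a_{ij})$ are equal to $1$. We now argue as in Masuda--Panov
\cite{MP}. The diagonal entries $a_{ii}$ vanish. Moreover, the directed
graph with adjacency matrix $(a_{ij})$ has no cycle, since the vertices
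of a shortest cycle would give a principal minor equal to $1+1=0$. So
after reordering, $(a_{ij})$ is strictly triangular.

Thus $\Gamma$ and $\Gamma(a)$ are extensions of $W$ by the same lattice,
and their classes agree modulo $2$. The group $H^2(W,\ZZ_\chi)$ is
annihilated by $2$ for every $\chi$, so reduction modulo $2$ is injective
on it. Hence $\Gamma\iso\Gamma(a)$. By Bieberbach's theorem, $X$ is
affinely diffeomorphic to $\RR^n/\Gamma(a)$.
\end{proof}

We end with two questions which we have not been able to answer. The
first is whether $\dim H^*(G)\leq 2^{\dim G}$ holds for every
torsion-free $2$-adic analytic pro-$2$ group. By
Corollary~\ref{cor:lower}, a positive answer would give
Theorem~\ref{thm:large} at once. It would also show that the total mod
$2$ Betti number of a closed flat $n$-manifold is at most $2^n$.

The second is whether the inequality in Theorem~\ref{thm:finite} extends
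to parameters of higher degree. If $G$ is a finite $2$-group and
$H^*(G,k)$ has a system of parameters of degrees $e_1,\dots,e_n\geq2$,
is it true that $|G:\Phi(G)|\leq e_1\cdots e_n$? Theorem~\ref{thm:finite}
is the case in which all $e_i$ equal $2$, and equality holds for $Q_8$.

\end{document}
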